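\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem,geometry}
\usepackage[british]{babel}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\sm}{\setminus}

\title{On common Hamiltonian partners of polynomially many perfect matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Motivated by Kotzig's perfect $1$-factorisation conjecture, Glock and Sgueglia showed that, for fixed $k$, a uniformly random perfect matching of $K_n$ forms a Hamilton cycle with each of $k$ given edge-disjoint perfect matchings with probability $\Theta_k(n^{-k/2})$. They conjectured that this probability is $(1+o(1))(\pi/2n)^{k/2}$. We prove their conjecture, with a power saving in the error term, uniformly for all $k\le n^c$, where $c>0$ is an absolute constant. The given matchings may also share almost all of their edges, in which case the answer is multiplied by an explicit factor. The proof combines an entropy argument, in which the number of matchings is repeatedly halved, with a switching built from commutators.
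\end{abstract}

\section{Introduction}

Let $n$ be even. Two perfect matchings of $K_n$ form a \emph{perfect pair} if their union is a Hamilton cycle. The study of such pairs is driven by the following problem from 1963.

\begin{conj}[Kotzig~\cite{Kot}]
The edges of $K_n$ can be partitioned into perfect matchings, any two of which form a perfect pair.
\end{conj}

This is known when $n-1$ is prime~\cite{Kot}, when $n/2$ is prime~\cite{And}, and for some sporadic orders. Cheng and Sgueglia~\cite{CS} recently found a $1$-factorisation in which $(1-o(1))n$ of the matchings are pairwise perfect. In the random setting, Glock and Sgueglia~\cite{GS} showed that, for fixed $k$, the graph $G(n,C(k)\log n/n)$ typically contains $k$ pairwise perfect matchings. Glock, Lichev and Sgueglia~\cite{GLS} then obtained the hitting time version by a different method.

The main result of~\cite{GS} concerns the basic step in building such a family. Given perfect matchings $M_1,\dots,M_k$ of $K_n$, call a perfect matching $M^*$ a \emph{common partner} if $M^*\cup M_i$ is a Hamilton cycle for every $i$. How many common partners are there? For $k=1$, their proportion among all $(n-1)!!$ perfect matchings is
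\[
p_n:=\frac{(n-2)!!}{(n-1)!!}=\bigl(1+O(1/n)\bigr)\sqrt{\frac{\pi}{2n}}\, .
\]
For two edge-disjoint matchings, Kim and Wormald~\cite{KW} proved that the proportion is $(1+o(1))p_n^2$. Glock and Sgueglia showed that it is $\Theta_k(p_n^k)$ whenever $k$ is fixed and $\sum_{i\ne j}|M_i\cap M_j|\le n^{1/8}$, and they predicted the constant.

\begin{conj}[{\cite[Section 8]{GS}}]\label{conj:GS}
For fixed $k$, any $k$ edge-disjoint perfect matchings of $K_n$ have $(1+o(1))\sqrt2\,(\pi/2n)^{k/2}(n/e)^{n/2}$ common partners.
\end{conj}

\subsection{Main results}

We prove Conjecture~\ref{conj:GS}, and we allow both polynomially many matchings and very large overlaps. For $S\subseteq[k]$, let $\alpha_S:=\frac2n\bigl|\bigcap_{i\in S}M_i\bigr|$, and put
\[
\fS:=\prod_{S\subseteq[k],\ |S|\ge2}(1-\alpha_S)^{(-1)^{|S|+1}/2}.
\]
This factor plays the part of the singular series in the prime tuples conjecture. It accounts for short cycles that $M^*$ can form with several of the $M_i$ at once.

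\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that the following holds for all sufficiently large even $n$. Let $k\le n^c$, and let $M_1,\dots,M_k$ be perfect matchings of $K_n$ with $|M_i\sm M_j|\ge n^{1-c}$ for all $i\neq j$. Then the number of common partners is
\[
\bigl(1+O(n^{-c})\bigr)\,\fS\,p_n^k\,(n-1)!!\, .
\]
\end{theorem}

For edge-disjoint matchings we have $\fS=1$. More generally, the theorem identifies the amount of overlap at which the conjectured formula stops being true.

\begin{cor}\label{cor:disjoint}
In the setting of Theorem~\ref{thm:main}, the number of common partners is
\[
(1+o(1))\sqrt2\,(\pi/2n)^{k/2}(n/e)^{n/2}
\]
if and only if $kn/2-|M_1\cup\dots\cup M_k|=o(n)$. In particular, Conjecture~\ref{conj:GS} holds, uniformly for $k\le n^c$.
\end{cor}

The next consequence was obtained in~\cite{KW} for fixed $2$-degenerate graphs $G$. For $G=K_k$, it gives the asymptotic number of families of $k$ pairwise perfect matchings.

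\begin{cor}\label{cor:graph}
Let $k\le n^{c/2}$, let $G$ be any graph on $[k]$, and let $M_1,\dots,M_k$ be independent uniformly random perfect matchings of $K_n$. The probability that $M_i\cup M_j$ is a Hamilton cycle for all $ij\in E(G)$ is $(1+o(1))p_n^{e(G)}$.
\end{cor}

We now describe the proof. As in~\cite{GS}, we expose $M^*$ edge by edge and contract the alternating paths. This leaves $k$ reduced matchings on the uncovered vertices. While many vertices are uncovered, the probability of avoiding all cycles is not hard to compute, and $\fS$ arises here. The difficulty lies in the last few edges, and we deal with it in two steps.

First, we show that the reduced matchings become almost independent, in the sense of entropy, while at least $n^{0.9}$ vertices are still uncovered. The key inequality says that covering a constant fraction of the vertices reduces the dependence per vertex by a constant factor, up to the dependence among half of the matchings. Only $\log_2k$ halvings are needed, which is why $k$ may be a power of $n$. The entropy inequalities we use are variants of Han's inequality~\cite{Han}, together with an inequality of Carlen, Lieb and Loss~\cite{CLL}.

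Secondly, we turn this rough independence into an almost exact description of the final reduced matchings. A random local switching of $M^*$ is expected to preserve $k$ Hamilton cycles with probability only $2^{-k}$. We therefore switch both $M^*$ and one reduced matching, in such a way that the combined effect is governed by an inner product. This step borrows Barrington's commutator trick~\cite{Bar} and the spectral bound behind the inner product extractor~\cite{CG}. It is close in spirit to the interleaved products of Gowers and Viola~\cite{GV}.

\section{Notation, organisation and basic concepts}

\subsection{Notation}

Logarithms are natural unless a base is shown. We write $H$, $I$ and $\KL$ for entropy, mutual information and relative entropy. A \emph{$p$-random} subset contains each element independently with probability $p$. If $R$ is a matching, then $R(x)$ is the vertex matched to $x$. In a union of two matchings, a doubled edge counts as a cycle. If $R$ is a perfect matching and $\tau$ is a perfect matching of a subset $W$ of its vertices, then $R/\tau$ is the matching, on the vertices outside $W$, that joins the two ends of each path of $R\cup\tau$.

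Until the end of the proof of Theorem~\ref{thm:main}, we assume its hypotheses, with $c$ sufficiently small and $n$ sufficiently large. All implicit constants are absolute. We set
\[
m:=n/2,\qquad d:=n^{1-c},\qquad K:=\lceil k\log^2n\rceil .
\]

\subsection{Organisation of the paper}

Section~\ref{sec:partial} treats all but the last few edges of $M^*$. Section~\ref{sec:indep} contains the entropy argument and Section~\ref{sec:switch} the switching. We deduce Theorem~\ref{thm:main} and its corollaries in Section~\ref{sec:count}, and discuss open problems in Section~\ref{sec:remarks}.

\subsection{Basic concepts}

We call the elements of $[k]$ \emph{colours}. Let $v_1,\dots,v_n$ be a uniformly random ordering of the vertices, and let $M^*:=\{v_1v_2,\dots,v_{n-1}v_n\}$. For even $N$, let $F_N$ consist of the edges of $M^*$ inside $\{v_{N+1},\dots,v_n\}$. The graph $M_i\cup F_N$ consists of cycles and of $N/2$ paths, which we call \emph{$i$-paths}. Let $R_i^N$ be the perfect matching of $[N]$ that contains $ab$ whenever an $i$-path joins $v_a$ to $v_b$. The tuple $R^N:=(R_i^N)_{i\in[k]}$ is the reduced configuration of~\cite{GS}, except that we define it even when cycles have been closed.

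Let $\cA_N$ be the event that no $M_i\cup F_N$ contains a cycle. Then $M^*$ is a common partner exactly when $\cA_2$ holds. Given $F_N$, the uncovered vertices are ordered uniformly at random. This has two consequences.
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} The joint law of $R^N$ and the indicator of $\cA_N$ is invariant under relabelling $[N]$, simultaneously in all colours. In particular, each $R_i^N$ is uniformly distributed.
\item\label{R2} For $N'<N$, we may pass from $N$ to $N'$ by replacing each $R_i^N$ with $R_i^N/\tau$, where $\tau$ is an independent uniform perfect matching of $[N]\sm[N']$.
\end{enumerate}
A new edge of $M^*$ closes a cycle exactly when it belongs to a reduced matching, so
\begin{equation}\label{eq:hazard}
\Pb[\cA_{N-2}\mid\cA_N]=1-\E\Bigl[\bigl|\textstyle\bigcup_iR_i^N\bigr|\Bigm|\cA_N\Bigr]\Big/\binom N2\ \ge\ 1-\frac k{N-1}.
\end{equation}
Hence $\Pb[\cA_N]\ge n^{-k}$ for $N\ge2k+2$. By the choice of $K$, events of probability $n^{O(1)}e^{-K}$ remain negligible after conditioning on $\cA_N$.

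If a function $f$ of a random ordering changes by at most $b$ under any transposition, then $\Pb[|f-\E f|\ge t]\le2\exp(-t^2/(2b^2n))$ by the usual martingale argument~\cite{Mau}. Transposing two vertices in our ordering amounts to changing at most two edges of each $M_i$, and so it changes at most two edges of each $R_i^N$. Define the distance between two configurations as $\sum_i|R_i\sm R_i'|$. We obtain the following.

\begin{fact}\label{fact:conc}
Let $t_0:=2k\sqrt{2nK}$. If $f$ is $1$-Lipschitz for this distance, then
\[
\Pb\bigl[|f(R^N)-\E f(R^N)|\ge t_0\bigr]\le2e^{-K}.
\]
\end{fact}

Call an edge of $R_i^N\cap R_j^N$ \emph{inherited} if the corresponding $i$-path and $j$-path coincide, and \emph{accidental} otherwise.

\begin{lemma}\label{lem:overlap}
Let $i\ne j$. The expected numbers of inherited and accidental edges in $R_i^N\cap R_j^N$ are $O(N^2/d)$ and $O(\log n)$, respectively. With probability $1-O(n^3e^{-K})$, we have $|R_i^N\cap R_j^N|=O(N^2/d+K)$.
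\end{lemma}

\begin{proof}
Call the edges of $M_i\sm M_j$ \emph{special}. An inherited edge comes from an $i$-path with no special edge. We may assume $N\le d/2$, since otherwise the bounds on inherited edges are trivial.

Explore the $i$-paths from $v_1,\dots,v_N$ in turn, skipping starting points already seen. Each step reveals the vertex at the current position and the position of its $M_i$-neighbour. Stop an exploration when it meets a special edge or reaches the end of its path. At least $d/2$ special edges always remain unseen. If $n'$ vertices are unseen, a step finds a special edge with probability at least $d/n'$, and reaches $\{v_1,\dots,v_N\}$ with probability at most $2N/n'$. So the number of inherited edges is dominated by $\mathrm{Bin}(N,2N/d)$.

For accidental edges, consider one step of the process, which adds a uniformly random pair $xy$ among the $N'$ uncovered vertices. Write $R_i,R_j$ for the current reduced matchings. Merging two common edges does not increase the number of accidental edges. Any other new common edge requires
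\[
y\in\{R_jR_i(x),\ R_iR_jR_i(x),\ R_jR_iR_j(x)\}.
\]
This has probability at most $3/(N'-1)$, and creates at most two common edges. The number $\xi$ of such steps satisfies $\E e^\xi\le\exp\bigl(3(e-1)\cdot\frac12\log n\bigr)\le n^3$. The lemma follows from Jensen's and Markov's inequalities.
\end{proof}

\section{Partial matchings}\label{sec:partial}

For $\ell\ge1$, let $w_\ell:=|M_1^\ell\cup\dots\cup M_k^\ell|/m^\ell$, where $M_i^\ell$ is the set of $\ell$-tuples of edges of $M_i$. Inclusion--exclusion gives $k-w_\ell=\sum_{|S|\ge2}(-1)^{|S|}\alpha_S^\ell$, and therefore
\begin{equation}\label{eq:series}
\log\fS=\sum_{\ell\ge1}\frac{k-w_\ell}{2\ell}.
\end{equation}

\begin{lemma}\label{lem:partial}
If $D$ is even and $k^2K\le D\le n^{1/2}$, then
\[
\Pb[\cA_D]=\bigl(1+O(k^2K/D+n^{-1/5})\bigr)\,\fS\,(p_n/p_D)^k .
\]
\end{lemma}

\begin{proof}
All sums over $N$ run over even values. Let $Y_N:=kN/2-|\bigcup_iR_i^N|$. Since $p_N/p_{N-2}=1-1/(N-1)$, equation~\eqref{eq:hazard} gives
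\begin{equation}\label{eq:logZ}
\log\Pb[\cA_D]=k\log\frac{p_n}{p_D}+\sum_{D<N\le n}\frac{\E[Y_N\mid\cA_N]}{\binom N2}+O(k^2/D).
\end{equation}
Let $Y_N^*$ be $kN/2$ minus the number of distinct paths among the $i$-paths of all colours. Summed over pairs of colours, the number of inherited edges bounds $Y_N^*$, and the number of accidental edges bounds $Y_N-Y_N^*\ge0$.

For $N\ge n^{3/4}$, Fact~\ref{fact:conc} and Lemma~\ref{lem:overlap} give $\E[Y_N\mid\cA_N]=\E Y_N^*+O(t_0+k^2\log n)$. For $D<N<n^{3/4}$, both of these expectations are $O(k^2(N^2/d+K))$. For $N\le D$, we have $\E Y_N^*=O(k^2N^2/d)$. So, with an error of $O(k^2K/D+n^{-1/5})$, the sum in~\eqref{eq:logZ} equals
\[
\Xi:=\sum_{2\le N\le n}\E Y_N^*\Big/\binom N2 .
\]

Each current path is closed by the next edge of $M^*$ with probability $1/\binom N2$. Thus $\Xi$ is the expected difference between the number of cycles in the graphs $M_i\cup M^*$ counted with multiplicity and without. The expected number of cycles of length $2\ell$ in one colour is
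\[
\gamma_\ell=\frac1{2\ell}\prod_{t=0}^{\ell-1}\frac{n-2t}{n-2t-1}\le n .
\]
Hence $\Xi=\sum_{\ell\le m}\gamma_\ell(k-\tilde w_\ell)$, where $\tilde w_\ell:=\bigl|\bigcup_i\binom{M_i}\ell\bigr|/\binom m\ell$.

Both $k-\tilde w_\ell$ and $k-w_\ell$ lie between $0$ and $k^2(1-d/m)^\ell$. So the terms with $\ell>n^{2c}$ are negligible, both here and in~\eqref{eq:series}. For $\ell\le n^{2c}$, we have $2\ell\gamma_\ell=1+O(\ell/n)$ and $\tilde w_\ell=w_\ell+O(k\ell^2/n)$, the latter because a random $\ell$-tuple has a repeated entry with probability $O(\ell^2/n)$. Therefore $\Xi=\log\fS+O(n^{-1/2})$.
\end{proof}

\section{Independence of the reduced matchings}\label{sec:indep}

For a set $T$ of colours, let
\[
\Delta_T(N):=\sum_{i\in T}H(R_i^N)-H\bigl((R_i^N)_{i\in T}\bigr)
\]
be the total correlation of the reduced matchings. By~\ref{R1}, this is their relative entropy with respect to independent uniform matchings. We fix the constants
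\[
q:=10^4,\quad L:=q^2,\quad \sigma:=2/L,\quad J:=4L^3,\quad\kappa:=1/(2L^3),\quad\delta:=1/(4J).
\]

\begin{theorem}\label{thm:indep}
There is an even $N$ with $n^{0.9}\le N\le n$ and $\Delta_{[k]}(N)\le n^{-\delta}N$.
\end{theorem}

Until Section~\ref{sec:iterate}, fix an even $N\in[n^{0.9},n^{0.95}]$ and a set $T$ with $|T|\ge2$. Write $R:=(R_i^N)_{i\in T}$ and
\begin{gather*}
\Delta:=\Delta_T(N),\qquad h:=\lceil|T|/2\rceil,\qquad\Delta':=\max_{S\subseteq T,\,|S|=h}\Delta_S(N),\\
\cE:=k^3\bigl(N^{1-1/(2J)}+N^2/d\bigr)\log n .
\end{gather*}
Theorem~\ref{thm:indep} will follow by iterating the next lemma. The point is the extra term $\kappa$.

\begin{lemma}\label{lem:step}
Let $N'$ be the least even integer with $N'\ge(1-1/L)N$. Then
\[
\Delta_T(N')\le(1-1/L-\kappa)\Delta+\Delta'+O(\cE).
\]
\end{lemma}

\subsection{General observations}

An \emph{observation} is a tuple $Y=(Y_i)_{i\in T}$ in which $Y_i$ is a function of $R_i$ and of a \emph{seed}. The seed is auxiliary randomness, independent of $R$ and shared by all colours. Entropies are conditioned on the seed unless we say otherwise. For $S\subseteq T$, the observation $Y_S$ agrees with $Y$ on $S$ and is constant in the other colours. For observations $Y$ and $Z$, define
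\[
\Delta(Y\mid Z):=\sum_{i\in T}H(Y_i\mid Z_i)-H(Y\mid Z).
\]
This is the average relative entropy of the law of $Y$ given $Z$ with respect to the product of the laws of $Y_i$ given $Z_i$. We omit $Z$ if it is constant, so $\Delta(R)=\Delta$. The chain rule and the submodularity of entropy give the following.
\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} $\Delta(Y,Y'\mid Z)=\Delta(Y\mid Z)+\Delta(Y'\mid Z,Y)$ and $0\le\Delta(Y\mid Z)\le\sum_iH(Y_i\mid Z_i)$. Consequently, if each $Y_i$ is determined by $(Y_i',Z_i)$, then $\Delta(Y\mid Z)\le\Delta(Y'\mid Z)\le\Delta$.
\item\label{E2} $\Delta(Y\mid Z)\le\Delta(Y\mid Z,Z')+\sum_iI(Y_i;Z_i'\mid Z_i)$.
\item\label{E3} $\sum_r\Delta(Y^r\mid Z)\le\Delta\bigl((Y^r)_r\mid Z\bigr)+\sum_i\Bigl[\sum_rH(Y_i^r\mid Z_i)-H\bigl((Y_i^r)_r\mid Z_i\bigr)\Bigr]$.
\end{enumerate}
Each correction term in~\ref{E2} and~\ref{E3} involves one colour only. It is therefore a statement about a single uniform perfect matching.

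For $U\subseteq[N]$, let $A(U)$ be the observation that lists, in each colour, the edges inside $U$. By~\ref{R1}, $\Delta(A(U))$ depends only on $|U|$. By~\ref{E1}, adding a vertex to $U$ changes it by $O(k\log N)$. Thus we may pass between a fixed set of size $pN+O(1)$ and a $p$-random set at a cost of $O(k\sqrt N\log N)=O(\cE)$. The same reasoning applies to the other observations below that are indexed by vertex sets.

\begin{lemma}\label{lem:sample}
Let $Z$ and $\pi$ be observations. Suppose that, given $Z_i$, the map $\pi_i$ is a uniformly random injection from $X_i$ to $W_i$, where $X_i,W_i\subseteq[N]$ are determined by $Z_i$.
\begin{enumerate}[label=\rm(\alph*)]
\item Let $\chi$ be a new seed that gives the vertices independent, identically distributed labels from $[L]$. Then $\Delta(\chi\circ\pi\mid Z)\le\Delta/J+O(\cE)$.
\item Let $U$ be a new $(r/s)$-random set, where $0\le r\le s\le L$ are integers. Then the restriction of $\pi$ to $U$ satisfies
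\[
\Delta(\pi|_U\mid Z)\le\tfrac rs\,\Delta(\pi\mid Z)+\Delta/J+O(\cE).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take $J$ independent copies of $\chi$, and let $\bar\chi$ be the joint labelling. Fix a colour $i$ and condition on $Z_i$. If we do not condition on $\bar\chi$, then $\bar\chi\circ\pi_i$ is a sequence of independent labels, with entropy $J|X_i|H(\chi(1))$. Its law given $\bar\chi$ depends only on how often each label occurs in $W_i$. So conditioning on $\bar\chi$ lowers this entropy by at most $L^J\log(N+1)$. Each of the $J$ individual entropies is at most $|X_i|H(\chi(1))$. Now~\ref{E3} gives $J\Delta(\chi\circ\pi\mid Z)\le\Delta+kL^J\log(N+1)$.

(b) Add $|W_i|-|X_i|$ dummy elements to $X_i$, and extend $\pi_i$ to a uniformly random bijection, independently for each colour. We treat these extra choices as part of $R_i$. This changes neither $\Delta$ nor $\Delta(\pi\mid Z)$.

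Give all elements, including the dummy ones, uniform labels $\chi$ from $[s]$, and take $U=\chi^{-1}([r])$. Let $t:=\chi\circ\pi^{-1}$, and let $\pi^a$ be the restriction of $\pi$ to the elements with label $a$. Given $(Z_i,t_i)$, the bijections $\pi_i^1,\dots,\pi_i^s$ are independent. By~\ref{E2} and the symmetry between labels, $\Delta(\pi^a\mid Z,t,\pi^1,\dots,\pi^{a-1})$ is non-decreasing in $a$. These terms sum to $\Delta(\pi\mid Z,t)\le\Delta(\pi\mid Z)$. Hence
\[
\Delta(\pi|_U\mid Z)\le\Delta(t\mid Z)+\tfrac rs\,\Delta(\pi\mid Z).
\]
Finally, the proof of (a), applied to $\pi^{-1}$, bounds $\Delta(t\mid Z)$.
\end{proof}

We also use the theorem of Carlen, Lieb and Loss~\cite[Theorem 1.1]{CLL}: an $s\times s$ matrix with rows $f_1,\dots,f_s$ has permanent at most $s!\,s^{-s/2}\prod_x\|f_x\|_2$ in absolute value.

\begin{lemma}\label{lem:CLL}
Suppose that, given $Z_i$, each $R_i$ consists of some known edges and a uniform perfect matching of the remaining vertices. Then, for every $S\subseteq T$,
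\[
\sum_{x\in[N]}\Delta(R_S(x)\mid Z)\le4\Delta(R_S\mid Z)+O(k\log N).
\]
\end{lemma}

\begin{proof}
Let $P$ be any random perfect matching of $s$ vertices, and let $P_0$ be a uniform one. Put $f(x,y):=(s\,\Pb[xy\in P])^{1/2}$. The permanent of $f$ is at most $s!$. Ordered pairs of perfect matchings correspond to permutations with only even cycles, as observed in~\cite{AF}. Hence
\[
\Bigl((s-1)!!\ \E\prod_{xy\in P_0}f(x,y)\Bigr)^2\le s!\le s\,(s-1)!!^2 .
\]
The variational formula for relative entropy now gives
\[
\frac14\sum_x\KL\bigl(P(x)\,\|\,P_0(x)\bigr)\le\E\sum_{xy\in P}\log f(x,y)\le\KL(P\,\|\,P_0)+\frac12\log s .
\]
Let $R_{<i}$ consist of the colours of $S$ below $i$, and regard $R_i$ as the observation $R_{\{i\}}$. By~\ref{E1} and~\ref{E2}, we have $\Delta(R_S(x)\mid Z)\le\sum_{i\in S}\Delta(R_i(x)\mid Z,R_{<i})$. Apply the displayed inequality to the unknown part of $R_i$, conditioned on $(Z,R_{<i})$, and sum over $i\in S$.
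\end{proof}

\subsection{Edges inside a small set}

A set of density $\sigma$ contains about a $\sigma^2$-fraction of the edges. We show that it carries a smaller fraction of the correlation, unless $\Delta'$ is large. The reason is that the $|T|$ edges at a typical vertex lead to distinct vertices, so a random set sees a small random set of colours there. This is the only place in Section~\ref{sec:indep} where we use that the given matchings are far apart.

\begin{lemma}\label{lem:small}
If $U$ is $\sigma$-random, then $\Delta(A(U))\le\Delta/L^2+\Delta'+O(\cE)$.
\end{lemma}

\begin{proof}
We may take $U=\{1,\dots,\lfloor\sigma N\rfloor\}$. For $0\le j<|U|$, let $Z^j:=(R(1),\dots,R(j))$.

\medskip\noindent\emph{Step 1: for every $S\subseteq T$, we have $\Delta(R_S\mid Z^j)\le\Delta(R_S)+4\Delta/q+O(\cE)$.}

Let $X:=\{1,\dots,\lfloor N/q\rfloor\}$, and take $q$ disjoint sets of this size. In one colour, the edge sets inside them are independent once their sizes are given. So~\ref{E3} and~\ref{R1} give $\Delta(A(X)\mid R_S)\le\Delta/q+O(\cE)$.

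Given $A(X)$, the edges leaving $X$ form a uniform injection $\pi$ in each colour outside $S$. In the colours of $S$ we let $\pi$ be empty. Together with $R_S$ and $A(X)$, the restriction $\pi|_U$ determines $Z^j$. As $|U|=(2/q)|X|+O(1)$, Lemma~\ref{lem:sample}(b) gives
\[
\Delta(\pi|_U\mid R_S,A(X))\le(2/q+1/J)\Delta+O(\cE).
\]
Thus $\Delta(Z^j\mid R_S)\le4\Delta/q+O(\cE)$. The claim follows because $\Delta(R_S\mid Z^j)\le\Delta(R_S)+\Delta(Z^j\mid R_S)$.

\medskip\noindent\emph{Step 2: a random set of colours at one vertex.}

Fix $j$, let $a:=R(j+1)$, and put $g(S):=\Delta(a_S\mid Z^j)$. The $N-j\ge N/2$ vertices after $j$ are symmetric. So Lemma~\ref{lem:CLL} and Step~1 give
\begin{equation}\label{eq:g}
g(T)\le\frac{8\Delta+O(\cE)}N,\qquad g(S)\le\frac{8(\Delta'+4\Delta/q)+O(\cE)}N\quad\text{if }|S|=h .
\end{equation}
The function $g$ is supermodular and $g(\emptyset)=0$. Hence its average over $r$-sets is convex in $r$. Let $T_1$ be a $3\sigma$-random subset of $T$. Then $\E|T_1|\le6\sigma h$ and
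\[
\Pb[|T_1|>h]\le\frac{\E[|T_1|(|T_1|-1)]}{h(h+1)}\le36\sigma^2 .
\]
It follows that
\begin{equation}\label{eq:T1}
\E g(T_1)\le6\sigma\max_{|S|=h}g(S)+36\sigma^2g(T).
\end{equation}

\noindent\emph{Step 3: selecting neighbours instead of colours.}

For $Q\subseteq[N]$, let $Y^j(Q)$ be the observation that shows $a_i$ if $a_i\in Q$, and a blank otherwise. We claim that
\begin{equation}\label{eq:select}
\Delta(Y^j(U)\mid Z^j)\le2\E g(T_1)+2g(T)/J+O(\cE/N).
\end{equation}
Let $\Gamma:=\lfloor N^{1/(2J)}\rfloor$. Choose a uniform labelling $\chi\colon[N]\to[\Gamma]$ and a $3\sigma$-random set $C\subseteq[\Gamma]$, and put $Q:=\chi^{-1}(C)$. For a fixed set $Q'$, the quantity $\Delta(Y^j(Q')\mid Z^j)$ is a non-decreasing function of $|Q'\sm[j+1]|$. With probability at least $1/2$, we have $|Q\sm[j+1]|\ge|U|$. So the left side of~\eqref{eq:select} is at most $2\Delta(Y^j(Q)\mid Z^j)$.

Let $t_i:=\chi(a_i)$. Given $t$, the observation $Y^j(Q)$ shows $a$ in the colours $\{i:t_i\in C\}$. If the $t_i$ are distinct, this is a $3\sigma$-random subset of $T$, independent of $R$ and $\chi$. By Lemma~\ref{lem:overlap}, two of the $t_i$ coincide with probability $O(k^2(1/\Gamma+N/d+(\log n)/N))$. In that case, the relative entropy averaged in $\Delta(Y^j(Q)\mid Z^j,t)$ is still at most $k\log N$, since each single-colour conditional law is uniform on a set. Therefore
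\begin{align*}
\Delta(Y^j(Q)\mid Z^j)&\le\Delta(t\mid Z^j)+\E\,\Delta(a_{T_1}\mid Z^j,t)+O(\cE/N)\\
&=\E g(T_1)+\E\,\Delta(t\mid Z^j,a_{T_1})+O(\cE/N).
\end{align*}

To bound the middle term, fix $T_1$ and take $J$ independent copies of $\chi$, with joint labelling $\bar\chi$. In one colour, $a_i$ is either determined by the conditioning or uniform on at least $N/2$ vertices. In the second case, two independent samples of $a_i$ receive the same joint label with probability at most $\Gamma^{-J}+2/N$. Entropy is at least minus the logarithm of the collision probability, so by Jensen's inequality the conditional entropy of $\bar\chi(a_i)$ is at least $J\log\Gamma-2\Gamma^J/N$. Now~\ref{E3} gives
\[
J\Delta(t\mid Z^j,a_{T_1})\le\Delta(a\mid Z^j,a_{T_1})+2k/\sqrt N\le g(T)+2k/\sqrt N .
\]
This proves~\eqref{eq:select}.

\medskip\noindent\emph{Step 4: summing over the vertices of $U$.}

The observations $Y^j(U)$, for $0\le j<|U|$, together are equivalent to $A(U)$. In one colour, the law of $Y^j(U)$ given $Z^j$ depends only on $Y^0(U),\dots,Y^{j-1}(U)$. Indeed, these determine which vertices of $U$ are already matched, and how many vertices are matched in total. So~\ref{E1} and~\ref{E2} give $\Delta(A(U))\le\sum_j\Delta(Y^j(U)\mid Z^j)$. By~\eqref{eq:g}, \eqref{eq:T1} and~\eqref{eq:select}, this is at most
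\[
96\sigma^2\Delta'+\sigma^2\Bigl(\frac{384}q+576\sigma+\frac{16}{\sigma J}\Bigr)\Delta+O(\cE)\le\Delta'+\frac{\sigma^2}4\Delta+O(\cE).\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:step}}

For $W\subseteq[N]$, write $A:=A([N]\sm W)$ and $B:=A(W)$, and set
\[
\mu:=\Delta(R\mid A),\qquad\beta:=\Delta(B\mid A).
\]
Up to $O(\cE)$, these quantities are the same for a $(1/L)$-random set $W$ as for $W=[N]\sm[N']$. Lemma~\ref{lem:step} is therefore a consequence of the next two lemmas.

\begin{lemma}
If $W$ is $(1/L)$-random, then $(\mu+\beta)/2\ge(1/L+\kappa)\Delta-\Delta'-O(\cE)$.
\end{lemma}

\begin{proof}
Label the vertices independently and uniformly from $[L]$. Let $W$ be the set with label $L$, let $U_j$ be the set with labels at most $j$, and let $A_j:=A(U_j)$. Thus $A_{L-1}=A$ and $\Delta(A_L)=\Delta$.

Fix $2\le j\le L-1$, and let $E_j$ list the edges inside $U_j\cup W$ that meet $W$. By the symmetry between labels,
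\[
\Delta(A_{j+1})-\Delta(A_j)=\Delta(E_j\mid A_j).
\]
Let $\varphi_j$ record, in each colour, the set of vertices of $U_j$ that are matched into $W$. Given $U_j$ and $A_j$, the edges leaving $U_j$ form a uniform injection, and the labels outside $U_j$ are still independent and identically distributed. So Lemma~\ref{lem:sample}(a) gives $\Delta(\varphi_j\mid A_j)\le\Delta/J+O(\cE)$.

Next, $A$ determines $A_j$ and $\varphi_j$. In one colour, the law of $E_j$ given $A$ depends only on $\varphi_j$ and on the number of edges in $A$. By~\ref{E2},
\[
\Delta(E_j\mid A_j,\varphi_j)\le\Delta(E_j\mid A)+O(\cE)=\beta+\Delta(E_j\mid A,B)+O(\cE).
\]
Given $A$ and $B$, the remaining edges form a uniform bijection in each colour, and $E_j$ shows its restriction to $U_j$. Given $W$, the set $U_j$ is a $\frac j{L-1}$-random subset of $[N]\sm W$. Since $\Delta(R\mid A,B)=\mu-\beta$, Lemma~\ref{lem:sample}(b) applies, and altogether we get
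\[
\Delta(A_{j+1})-\Delta(A_j)\le\beta+\frac j{L-1}(\mu-\beta)+\frac{2\Delta}J+O(\cE).
\]

Sum over $j$, and put $\gamma:=\sum_{j=2}^{L-1}\frac j{L-1}=\frac L2-\frac1{L-1}$. As $L-2\le2\gamma$, we obtain
\[
\Delta-\Delta(A_2)\le\gamma(\mu+\beta)+\frac{\Delta}{2L^2}+O(\cE).
\]
The set $U_2$ is $\sigma$-random, so Lemma~\ref{lem:small} yields $\gamma(\mu+\beta)\ge\bigl(1-\frac3{2L^2}\bigr)\Delta-\Delta'-O(\cE)$. The result follows from $2\gamma\le L(1-2/L^2)$ and $1-\frac3{2L^2}\ge\bigl(1-\frac2{L^2}\bigr)\bigl(1+\frac1{2L^2}\bigr)$.
\end{proof}

\begin{lemma}
If $W=[N]\sm[N']$, then $\Delta_T(N')\le\Delta-(\mu+\beta)/2+O(\cE)$.
\end{lemma}

\begin{proof}
Let the seed consist of two independent uniform perfect matchings $\tau,\tau'$ of $W$. Put $P_i:=R_i/\tau$ and $P_i':=R_i/\tau'$. By~\ref{R1} and~\ref{R2}, we have $\Delta(P)=\Delta_T(N')$.

Fix a colour $i$ and condition on $A_i$ and $B_i$. The other edges of $R_i$ form a uniform bijection $\pi$ from the vertices of $W$ not covered by $B_i$ to the vertices of $[N']$ not covered by $A_i$. Then
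\[
P_i=A_i\cup\pi(\tau/B_i),\qquad P_i'=A_i\cup\pi(\tau'/B_i).
\]
Each of these is a uniform extension of $A_i$, whatever $B_i$ and the seed are. If we do not condition on the seed, they are also independent, because $\tau/B_i$ and $\tau'/B_i$ are independent and uniform. Their joint law given the seed depends only on the cycle lengths of $(\tau/B_i)\cup(\tau'/B_i)$, for which there are $e^{O(\sqrt N)}$ possibilities.

So, for the three observations $P,P',B$ given $A$, the correction in~\ref{E3} is $O(\sqrt N)$ in each colour. Hence $2\Delta(P\mid A)+\beta\le\mu+O(\cE)$. Finally,
\[
\Delta(P)\le\Delta(A)+\Delta(P\mid A)\le(\Delta-\mu)+\frac{\mu-\beta}2+O(\cE).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:indep}}\label{sec:iterate}

Define
\[
\Psi(N):=\max_{r\ge0}\ \max_{|T|\le2^r}\ (\kappa/4)^r\,\Delta_T(N)/N .
\]
Sets with $|T|\le1$ contribute $0$. If $2\le|T|\le2^r$, then $\lceil|T|/2\rceil\le2^{r-1}$. Moreover, $\cE/N=O(k^3n^{-1/(3J)})$ for $n^{0.9}\le N\le n^{0.95}$. Dividing Lemma~\ref{lem:step} by $N'$ therefore gives
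\[
\Psi(N')\le(1-\kappa)\Psi(N)+2\cdot\frac\kappa4\,\Psi(N)+O(k^3n^{-1/(3J)}).
\]
Start from the largest even $N\le n^{0.95}$, where $\Psi(N)\le k\log n$, and iterate for as long as $N$ stays at least $n^{0.9}$. There are at least $(L/40)\log n$ steps. At the end,
\[
\Psi(N)\le n^{-\kappa L/80}\,k\log n+O(k^3n^{-1/(3J)})=O(k^3n^{-1/(3J)}).
\]
Hence $\Delta_{[k]}(N)/N\le(4/\kappa)^{\lceil\log_2k\rceil}\Psi(N)=O(k^{O(1)}n^{-1/(3J)})$. This is at most $n^{-\delta}$ when $c$ is small enough.\qed

\section{Switching lemma}\label{sec:switch}

Fix $N$ as in Theorem~\ref{thm:indep}, and write $R:=R^N$. Let $\psi$ be the density of the law of $R$ with respect to the uniform distribution on $k$-tuples of perfect matchings of $[N]$. Set
\[
\Lambda:=3n^{-\delta}N,\qquad\lambda:=\lceil n^{-\delta/2}N\rceil,\qquad D:=2\lceil n^{\delta/8}\rceil .
\]
We first strengthen the entropy bound to a tail bound, by a standard blowing-up argument.

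\begin{lemma}\label{lem:blow}
We have $\Pb[\psi(R)>e^\Lambda]\le2e^{-K}$.
\end{lemma}

\begin{proof}
The set $\cB:=\{\psi>e^\Lambda\}$ has uniform measure at most $e^{-\Lambda}$. Suppose that $\Pb[R\in\cB]>2e^{-K}$. By Fact~\ref{fact:conc}, the expected distance from $R$ to $\cB$ is less than $t_0$. So, with probability at least $1/2$, the configuration $R$ lies within distance $2t_0$ of $\cB$. The set of such configurations has uniform measure at most $e^{-\Lambda}(kN^2)^{2t_0}$. Therefore
\[
\Delta_{[k]}(N)\ge\tfrac12\bigl(\Lambda-2t_0\log(kN^2)\bigr)-\log2>n^{-\delta}N,
\]
which is a contradiction.
\end{proof}

Let $\tau$ be an independent uniform perfect matching of $[N]\sm[D]$, and put $P_i:=R_i/\tau$. A path of $R_i\cup\tau$ is \emph{short} if it has at most $2\lambda$ edges of $R_i$, and \emph{long} otherwise. Let $\Sigma_i\subseteq P_i$ consist of the edges that come from short paths. We call $\omega=(P_i,\Sigma_i)_{i\in[k]}$ the \emph{outcome}.

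Let $\mathcal G$ be the event that $\cA_N$ holds, that $\psi(R)\le e^\Lambda$, and that no $R_i\cup\tau$ contains a cycle. Let $\rho(\omega)$ be the probability that $\mathcal G$ holds and the outcome is $\omega$.

A \emph{rotation} of an outcome picks a colour $j$ and three edges $u_az_a$, for $a\in\mathbb Z_3$, of $P_j\sm\Sigma_j$, and replaces them with the edges $u_az_{a+1}$.

\begin{lemma}\label{lem:switch}
If $\omega$ and $\omega'$ differ by a rotation, then $|\rho(\omega)-\rho(\omega')|\le2e^\Lambda(\sqrt3/2)^\lambda$.
\end{lemma}

\begin{proof}
For $s\in\mathbb Z_3$, let $\omega_s$ be obtained from $\omega$ by using the edges $u_az_{a+s}$. Let $\zeta:=e^{2\pi\mathrm i/3}$. Since the $\rho(\omega_s)$ are real, it suffices to show that
\begin{equation}\label{eq:char}
\Bigl|\sum_s\zeta^s\rho(\omega_s)\Bigr|\le e^\Lambda(\sqrt3/2)^\lambda .
\end{equation}
We write this sum as an average over independent uniform matchings $R_1,\dots,R_k,\tau$, weighted by the density, and we fix $R_i$ for all $i\ne j$. It then takes the form
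\[
\E\bigl[f(\tau)\,g(R_j)\,\mathbf 1_{\mathcal P}\,\zeta^{s(\tau,R_j)}\bigr].
\]
Here $f\in\{0,1\}$ indicates that the other colours have no cycles and have their prescribed outcomes. The function $g\in[0,e^\Lambda]$ is $\psi(R)\,\Pb[\cA_N\mid R]$ if $\psi(R)\le e^\Lambda$, and $0$ otherwise. Finally, $\mathcal P$ is the set of pairs $(\tau,R_j)$ that have no cycle and agree in colour $j$ with $\omega_s$ for some $s=s(\tau,R_j)$.

Let $(\tau,R_j)\in\mathcal P$. For $a\in\mathbb Z_3=\{1,2,3\}$, the path from $u_a$ is long, so it begins
\[
u_a,\ x_1^a,\ y_1^a,\ x_2^a,\ y_2^a,\ \dots,\ x_{2\lambda}^a,\ y_{2\lambda}^a,\ x_{2\lambda+1}^a,
\]
with $x_l^ay_l^a\in\tau$ and $y_l^ax_{l+1}^a\in R_j$. Given $\xi,\eta\in\{0,1\}^\lambda$, define permutations of $\{1,2,3\}$ by
\[
\alpha_{2r-1}=\alpha_{2r}:=(1\,2)^{\xi_r},\qquad\beta_{2r-1}=\beta_{2r}:=(2\,3)^{\eta_r}\qquad(r\in[\lambda]).
\]
Obtain $\tau^\xi$ from $\tau$ by joining $x_l^a$ to $y_l^{\alpha_l(a)}$ for all $l\le2\lambda$ and all $a$. Obtain $R_j^\eta$ from $R_j$ by joining $y_l^a$ to $x_{l+1}^{\beta_l(a)}$.

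The permutation $(\beta_{2r}\alpha_{2r})^2$ is $a\mapsto a+1$ if $\xi_r=\eta_r=1$, and is the identity otherwise. So the new path from $u_a$ ends with the tail of the old path from $u_{a+\langle\xi,\eta\rangle}$. The three paths remain long, no cycle is created, and all other paths are unchanged. Thus $(\tau^\xi,R_j^\eta)\in\mathcal P$, and $s$ has increased by $\langle\xi,\eta\rangle$.

For fixed $\xi$ and $\eta$, we can recover $x_1^a,y_1^a,x_2^a,\dots$ one after the other from the new pair. So the operation is a bijection of $\mathcal P$. Averaging over $\xi$ and $\eta$, our expression becomes
\[
\E\Bigl[\mathbf 1_{\mathcal P}\,\zeta^{s(\tau,R_j)}\ 4^{-\lambda}\sum_{\xi,\eta}f(\tau^\xi)\,g(R_j^\eta)\,\zeta^{\langle\xi,\eta\rangle}\Bigr].
\]
For a fixed pair $(\tau,R_j)$, the matching $\tau^\xi$ depends only on $\xi$, and $R_j^\eta$ only on $\eta$. The inner sum is therefore a bilinear form in the $\lambda$-th tensor power of $\left(\begin{smallmatrix}1&1\\1&\zeta\end{smallmatrix}\right)$. This $2\times2$ matrix has operator norm $\sqrt3$, so the sum has modulus at most $e^\Lambda2^\lambda3^{\lambda/2}$. This proves~\eqref{eq:char}.
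\end{proof}

\section{Counting -- Proof of Theorem~\ref{thm:main}}\label{sec:count}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We keep the notation of Section~\ref{sec:switch}. Let $\tau_0$ be an independent uniform perfect matching of $[D]$. By~\ref{R2} and Lemma~\ref{lem:blow},
\begin{align*}
\Pb[\cA_D]&=\Pb[\mathcal G]+O(e^{-K}),\\
\Pb[\cA_2]&=\Pb[\mathcal G\text{ holds and every }P_i\cup\tau_0\text{ is a Hamilton cycle}]+O(e^{-K}).
\end{align*}

We first show that there are few short paths. Fix $i$, and follow the path from each vertex of $[D]$ for at most $2\lambda$ edges of the uniform matching $R_i$. This exposes at most $2D\lambda$ edges. Each newly exposed edge ends in $[D]$ with conditional probability at most $2D/N$, and each short path gives one such edge. Hence
\[
\Pb[|\Sigma_i|\ge K]\le(4D^2\lambda/N)^K\le e^{-K}.
\]

Now fix $\Sigma=(\Sigma_i)_i$ with all $|\Sigma_i|<K$, and note that $K=o(D)$. Any two outcomes with this $\Sigma$ are connected by rotations. Indeed, any two perfect matchings are connected by exchanges of two edges, and such an exchange is a product of two rotations:
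\[
\{ab,a'b',uv\}\to\{ab',bu,a'v\}\to\{aa',bb',uv\}.
\]
There are at most $(2D)^{kD}$ outcomes. For each such $\Sigma$, replace $\rho$ by its average over the outcomes with this $\Sigma$. By Lemma~\ref{lem:switch}, the total change is at most
\[
2(2D)^{2kD}e^\Lambda(\sqrt3/2)^\lambda\le e^{-K}.
\]
So, at an additive cost of $O(ke^{-K})$, we may assume that, given $\mathcal G$ and $\Sigma$, all $|\Sigma_i|<K$ and the $P_i$ are independent uniform extensions of the $\Sigma_i$.

Expose the edges of $\tau_0$ at the vertices of $\Sigma_i$ one at a time. Each closes a cycle with probability $O(1/D)$. Thus, with probability $1-O(kK/D)$, no $\Sigma_i\cup\tau_0$ contains a cycle. For such a $\tau_0$, the probability that every $P_i\cup\tau_0$ is a Hamilton cycle equals
\[
\prod_ip_{D-2|\Sigma_i|}=\bigl(1+O(kK/D)\bigr)p_D^k .
\]
For any other $\tau_0$, it is zero. It follows that
\[
\Pb[\cA_2]=\bigl(1+O(kK/D)\bigr)\,p_D^k\,\Pb[\cA_D]+O(ke^{-K}).
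\]
The last term is negligible, since $p_D^k\,\Pb[\cA_D]\ge n^{-2k}$. For small $c$, we have $k^2K/D\le n^{-c}$. Lemma~\ref{lem:partial} now gives $\Pb[\cA_2]=(1+O(n^{-c}))\,\fS\,p_n^k$, as required.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:disjoint}]
Let $b_i$ be the proportion of edges of $M_i$ that lie in some $M_j$ with $j<i$. Put $x:=\sum_ib_i=k-|\bigcup_iM_i|/m$. Then $0\le k-w_\ell\le\sum_ib_i^\ell\le x^\ell$, and $k-w_1=x$. By~\eqref{eq:series},
\begin{equation}\label{eq:Sbound}
\log\fS\ge x/2,\qquad\text{and}\qquad\fS\le(1-x)^{-1/2}\ \text{ if }x<1 .
\end{equation}
So $\fS=1+o(1)$ if and only if $x=o(1)$. It remains to use $p_n^k=(1+O(k/n))(\pi/2n)^{k/2}$ and $(n-1)!!=(1+o(1))\sqrt2\,(n/e)^{n/2}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:graph}]
Let $t:=\lceil k^2\log^2n\rceil$. Two independent uniform perfect matchings share at least $t$ edges with probability at most $1/t!$, and $k^2/t!=o(p_n^{k^2})$. Expose $M_1,\dots,M_k$ in order. If no two of $M_1,\dots,M_{j-1}$ share $t$ edges, then every subfamily has $\fS=1+O(k^2t/n)$ by~\eqref{eq:Sbound}. By Theorem~\ref{thm:main}, the matching $M_j$ then forms a perfect pair with each of its $r_j$ earlier neighbours in $G$ with probability $(1+O(n^{-c}))p_n^{r_j}$. Multiplying over $j$ gives the result, as $kn^{-c}=o(1)$.
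\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The constant $c$ given by our proof is very small, and we have not tried to optimise it. The formula cannot hold for all $k$. For instance, if $n/2$ is odd, then the $n/2$ matchings in a $1$-factorisation of $K_{n/2,n/2}$ have no common partner, because the complement of this graph has no perfect matching. Heuristically, each pair of edge-disjoint matchings contributes a relative correction of order $1/n$. This suggests the following range, which our method does not reach.

\begin{conj}
If $k=o(\sqrt n)$, then any $k$ edge-disjoint perfect matchings of $K_n$ have $(1+o(1))\,p_n^k\,(n-1)!!$ common partners.
\end{conj}

Some condition on the distances is necessary in Theorem~\ref{thm:main}: it is shown in~\cite{GS} that three distinct matchings which differ on only four vertices have no common partner. It would be interesting to decide whether, for fixed $k$, our asymptotic formula holds as soon as $\min_{i\ne j}|M_i\sm M_j|\to\infty$.

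\end{document}
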